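\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ktop}{\mathsf{K}^{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}
\newcommand{\defi}[1]{\textbf{\emph{#1}}}

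\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Indecomposable Enriques categories]{The indecomposable Enriques categories over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an Enriques category over a possibly twisted K3 surface, with an invariant stability condition, is indecomposable if and only if it has no exceptional object, and we translate this into a condition on the Mukai lattice. It follows that an indecomposable Enriques category can deform to a decomposable one.
\end{abstract}

\maketitle

\section{Introduction}
A noncommutative variety is \emph{indecomposable} if its only admissible subcategories are zero and the whole category. Connected Calabi--Yau categories have this property by Serre duality \cite{Ku19}, and so do the derived categories of varieties with enough canonical forms \cite{KO}. The first case beyond the Calabi--Yau one is the following notion from \cite{BP23,PPZ}.

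\begin{definition}
A noncommutative variety $\cE$ with Serre functor $\mathsf S_\cE$ is an \defi{Enriques category} if $\tau:=\mathsf S_\cE[-2]$ generates a $\bz/2$-action whose equivariant category $\cC$ is connected and $2$-Calabi--Yau. It is \defi{over a twisted K3 surface} $(S,\alpha)$ if $\cC\simeq\Db(S,\alpha)$, where $\alpha$ may be trivial. We write $\Pi$ for the generator of the dual action on $\cC$.
\end{definition}

Both behaviours occur among these categories. Every line bundle on an Enriques surface is exceptional. On the other hand, Z.~Liu \cite[Theorem 1.3]{Liu26b} proved indecomposability for the Kuznetsov components of quartic double solids and special Gushel--Mukai threefolds. He extended this to the Enriques categories over the Bridgeland--Enriques general K3 surfaces of \cite{Liu26a}, assuming either a uniqueness statement for Serre-invariant stability conditions or Bridgeland's conjecture \cite[Corollaries 5.10 and 5.11]{Liu26b}. In all these cases the numerical Grothendieck group has rank two.

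We settle the question in every rank, provided that $\Pi$ fixes a stability condition. The answer is expressed in terms of \emph{roots}, that is, algebraic classes of square $-2$ in the Mukai lattice.

\begin{definition}
A $\Pi$-invariant root $\delta$ is \defi{split} if $\delta=r+\Pi r$ for some root $r$.
\end{definition}

\begin{theorem}[Theorem \ref{5_main}]\label{1_main}
Let $\cE$ be an Enriques category over a twisted K3 surface, and suppose that $\Pi$ fixes a stability condition. The following are equivalent:
\begin{enumerate}
\item $\cE$ is indecomposable;
\item $\cE$ contains no exceptional object;
\item every $\Pi$-invariant root is split.
\end{enumerate}
\end{theorem}

The categories in \cite{Liu26b} have no invariant roots at all. Hence Theorem \ref{1_main} contains the main result there and makes its two extensions unconditional. It also gives indecomposable categories of higher rank (Examples \ref{5_quadric} and \ref{5_plane}). Since condition (3) depends on the Hodge structure, it leads to a phenomenon that does not occur in rank two.

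\begin{corollary}[Corollary \ref{5_jump}]\label{1_jump}
There is a smooth proper family of Enriques categories over a smooth connected curve which has an indecomposable fibre, while its very general fibre is decomposable.
\end{corollary}

The categorical part of the proof does not involve a K3 surface.

\begin{theorem}[Theorem \ref{4_main}]\label{1_general}
Let $\cE$ be an Enriques category with symmetric Euler form and a $\tau$-fixed stability condition. Then $\cE$ is indecomposable if and only if it contains no exceptional object.
\end{theorem}

\begin{remark}
We do not remove the hypothesis on stability conditions. By Smith theory, it holds in Theorem \ref{1_main} whenever the distinguished component of the stability manifold is contractible and preserved by $\Pi$; see \cite{FLL} for recent progress on contractibility. Nor do we classify the decompositions of the categories which do contain exceptional objects.
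\end{remark}

The proof in \cite{Liu26b} turns an admissible subcategory into an autoequivalence of the K3 surface. We use instead a signed count of the morphisms between Harder--Narasimhan factors. Take an object of one component of a semiorthogonal decomposition, and project its first Harder--Narasimhan factor to the other component. The count shows that the graded endomorphism algebra of this projection has dimension $\sum(n_G-n_{\tau G})^2$, where $n_G$ is the multiplicity of a stable \emph{exceptional} object $G$ among its factors. If there are no such objects, then the projection is zero. A computation in topological K-theory reduces Theorem \ref{1_main} to the case of a symmetric Euler form.

The vanishing of $\Ext^1$ used along the way is a variant of Mukai's lemma \cite{Mu87,HMS08}. Projection triangles of simple objects are central in \cite{KO,Pir23}, and \cite{KLP} studies the related problem of inducing t-structures on components.

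\subsection*{Organization}
Section 2 fixes the notation and collects known facts. Section 3 introduces the signed count. Section 4 proves Theorem \ref{1_general}. Section 5 deduces Theorem \ref{1_main} and gives the examples.

\subsection*{Conventions}
The base field is $\bc$, and K3 surfaces are projective. By a noncommutative variety we mean a smooth and proper dg category which is pretriangulated and idempotent-complete. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $\Hom^\bullet(X,Y)=\bigoplus_k\Hom(X,Y[k])$.

\section{Preliminaries}
In this section $\cT$ is a noncommutative variety. Its numerical Grothendieck group $\Num(\cT)$ is free of finite rank, and the Euler form $\chi$ on it is non-degenerate.

\subsection{Admissible subcategories}
Every admissible subcategory occurs both as the first and as the second component of a semiorthogonal decomposition $\cT=\langle\cA,\cB\rangle$. Here $\Hom^\bullet(\cB,\cA)=0$ and $\Num(\cT)=\Num(\cA)\oplus\Num(\cB)$. Every object $E$ has a \emph{projection triangle}
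$$B\longrightarrow E\longrightarrow A,\qquad B\in\cB,\quad A\in\cA,$$
which induces isomorphisms
\begin{equation}\label{2_adjunction}
\Hom^\bullet(B',B)\cong\Hom^\bullet(B',E),\qquad \Hom^\bullet(A,A')\cong\Hom^\bullet(E,A')
\end{equation}
for all $B'\in\cB$ and $A'\in\cA$.

\subsection{Stability conditions}
Stability conditions $\sigma=(\cP,Z)$ \cite{Bri07} are assumed to be numerical and to have the support property with respect to $\Num(\cT)$. Thus each $\cP(\phi)$ is an abelian category of finite length, and $\sigma\mapsto Z$ is a local homeomorphism from $\Stab(\cT)$ to $\Hom(\Num(\cT),\bc)$.

We write $X_\phi$ for the Harder--Narasimhan (HN) factor of phase $\phi$ of an object $X$, and $\phi^\pm(X)$ for the extreme phases. The \emph{stable factors} of $X$ are the Jordan--H\"older factors of the $X_\phi$.

\begin{definition}
A stability condition is \defi{generic} for a sublattice $\Lambda\subset\Num(\cT)$ if $Z(v)$ and $Z(w)$ are linearly independent over $\br$ for all linearly independent $v,w\in\Lambda$. We omit $\Lambda$ when it equals $\Num(\cT)$.
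\end{definition}

\begin{remark}\label{2_generic}
If an involution fixes $\sigma$, then it fixes every nearby stability condition with invariant central charge, because $\sigma\mapsto Z$ is locally injective. By avoiding countably many real hypersurfaces, we can therefore deform $\sigma$ to a fixed stability condition which is generic for the invariant sublattice.
\end{remark}

\subsection{Enriques categories}
Let $\cE$ be an Enriques category. By \cite{Ela}, it is the equivariant category of $\cC$ for the action generated by $\Pi$, and $\tau$ is the twist by the sign character. The forgetful functor $\Forg\colon\cE\to\cC$ has a two-sided adjoint $\Inf$ with $\Inf\circ\Forg\simeq\Id\oplus\tau$. Hence
\begin{equation}\label{2_cover}
\Hom^\bullet(\Forg E,\Forg F)=\Hom^\bullet(E,F)\oplus\Hom^\bullet(E,\tau F).
\end{equation}
For $E=F$ the two summands are Serre dual. So $E$ is exceptional if and only if $\Forg E$ is spherical.

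Serre duality also gives $\chi(x,y)=\chi(y,\tau x)$. Thus the Euler form of $\cE$ is symmetric exactly when $\tau$ acts trivially on $\Num(\cE)$. In that case $\Forg$ is injective on $\Num(\cE)$, and one has the following statement.

\begin{proposition}[{\cite{MMS09,PPZ}, \cite[Proposition 3.4]{Liu26b}}]\label{2_induce}
Suppose that the Euler form of $\cE$ is symmetric. A $\Pi$-fixed stability condition $(\cP,Z)$ on $\cC$ induces a $\tau$-fixed stability condition on $\cE$ with central charge $Z\circ\Forg$, for which $E$ is semistable of phase $\phi$ if and only if $\Forg E\in\cP(\phi)$.
\end{proposition}

\subsection{K3 surfaces}\label{2_K3}
Let $\cC=\Db(S,\alpha)$. Its Mukai lattice $H$ is even and unimodular of signature $(4,20)$. The algebraic part $N=\Num(\cC)$ has signature $(2,\rho(S))$, and the Mukai pairing on it is $-\chi$. Every stable object has $v^2\geq-2$. Let $\Stab^\dag$ denote the distinguished component of $\Stab(\cC)$.

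\begin{theorem}\label{2_facts}
The following statements hold.
\begin{enumerate}
\item The central charge of $\sigma\in\Stab^\dag$ has the form $\langle\Omega,-\rangle$, where the real and imaginary parts of $\Omega\in N_\bc$ span a positive definite plane \cite{Bri08,HMS08}.
\item For every $\sigma\in\Stab^\dag$, every root is the class of a $\sigma$-semistable object \cite[Theorem 2.15]{BM14}.
\item Every stability condition on $\cC$ is carried into $\Stab^\dag$ by an autoequivalence \cite[Theorem 1.3]{Ou}.
\item The topological K-theory spectrum $\Ktop(\cC)$ has homotopy groups $H$ in even degrees and zero in odd degrees \cite{Bl16,Mo19}.
\end{enumerate}
\end{theorem}

The reference for (2) treats stability conditions off the walls, and the general case follows because semistability is a closed condition. We use (3) only to move a given fixed stability condition into $\Stab^\dag$.

If $\cC$ comes from an Enriques category, then $\Pi$ acts on $H^{2,0}$ by $-1$. Indeed, otherwise the equivariant category $\cE$ would have Serre functor $[2]$ by \cite{BO23}. Then $\tau\simeq\Id$, and $\cC\simeq\cE\oplus\cE$ would not be connected.

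\section{Technical preparations}
Throughout this section, $\cE$ is an Enriques category and $\sigma$ is a $\tau$-fixed stability condition on it. For $E\in\cP(\psi)$ and $F\in\cP(\phi)$, Serre duality gives
\begin{equation}\label{3_range}
\Hom(E,F[k])=0\quad\text{unless}\quad 0\leq\phi+k-\psi\leq2.
\end{equation}

\subsection{An index}
We call $\phi+k-\psi$ the \emph{level} of the space $\Hom(X_\psi,Y_\phi[k])$.

\begin{definition}
For objects $X$ and $Y$, let $c_\ell(X,Y)$ be the total dimension of the spaces $\Hom(X_\psi,Y_\phi[k])$ of level $\ell$. The \defi{index} of the pair is
$$\ind(X,Y):=\sum_{\ell<1}c_\ell(X,Y)-\sum_{\ell>1}c_\ell(X,Y).$$
\end{definition}

These numbers depend only on the HN factors. They are additive on direct sums and, unlike the Euler form, they do not change under shifts.

\begin{proposition}\label{3_index}
Suppose that $\Hom^\bullet(X,Y)=0$. Then
\begin{enumerate}
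\item $c_1(X,Y)=0$ and $\ind(X,Y)=0$;
\item if $E$ is the HN factor of $Y$ of largest phase, then
$$\ind(X,E)=-\dim\Hom^\bullet(X,E).$$
\end{enumerate}
\end{proposition}

\begin{proof}
First let $X$ and $Y$ be arbitrary. Write them as one-sided twisted complexes on their HN factors. The twisting differentials send each factor to factors of strictly larger phase. So $\RHom(X,Y)$ has a finite decreasing filtration indexed by $\phi-\psi$, whose spectral sequence has first page
$$\bigoplus_{\psi,\phi,k}\Hom(X_\psi,Y_\phi[k])$$
and converges to $\Hom^\bullet(X,Y)$. Every differential raises $k$ by one and strictly raises $\phi-\psi$, so it raises the level by more than one. By \eqref{3_range}, a non-zero differential therefore starts in level $<1$ and ends in level $>1$.

Let $h_<$, $h_1$ and $h_>$ be the dimensions of the parts of the last page of level $<1$, $=1$ and $>1$. We obtain
$$h_1=c_1(X,Y),\quad h_<-h_>=\ind(X,Y),\quad h_<+h_1+h_>=\dim\Hom^\bullet(X,Y).$$
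This proves (1).

For (2), the morphism $E\to Y$ induces a map from the spectral sequence of $(X,E)$ to that of $(X,Y)$, which is injective on the first page. No differential ends in level $\leq1$, so in these levels every page is a subspace of the first page. Hence the map on last pages is injective in these levels. The last page for $(X,Y)$ is zero, so $h_<=h_1=0$ for $(X,E)$.
\end{proof}

\begin{proposition}\label{3_diagonal}
If the Euler form is symmetric, then every object $X$ satisfies
$$\ind(X,X)=c_0(X,X)-c_0(X,\tau X).$$
\end{proposition}

\begin{proof}
Let $\phi-\psi\notin\bz$, and choose $k$ with $0<\phi+k-\psi<1$. By \eqref{3_range}, the ordered pair $(X_\psi,X_\phi)$ contributes
$$\hom(X_\psi,X_\phi[k])-\hom(X_\psi,X_\phi[k+1])=(-1)^k\chi(X_\psi,X_\phi)$$
to the index. For the pair $(X_\phi,X_\psi)$ the corresponding integer is $1-k$. So the two contributions cancel.

What remains is $c_0(X,X)-c_2(X,X)$. If $\Hom(X_\psi,X_\phi[k])$ has level two, then its Serre dual $\Hom(X_\phi,\tau X_\psi[2-k])$ has level zero. Hence $c_2(X,X)=c_0(X,\tau X)$.
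\end{proof}

\subsection{Rigid semistable objects}
For a generic stability condition, the rigid semistable objects are easy to describe.

\begin{proposition}\label{3_rigid}
Suppose that $\sigma$ is generic, and let $U\in\cP(\phi)$ satisfy $\Ext^1(U,U)=0$. Then one of the following holds:
\begin{itemize}
\item[(a)] $U\cong G^{\oplus a}\oplus(\tau G)^{\oplus b}$ for a stable exceptional object $G$;
\item[(b)] $U\cong\tau U$, and $U$ has no exceptional stable factor.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $U\neq0$. Then $\chi(U,U)>0$ by \eqref{3_range}. By genericity, the classes of all stable factors of $U$ are positive multiples of $[U]$. So any two stable factors $G$ and $G'$ satisfy
$$0<\chi(G,G')=\hom(G,G')-\ext^1(G,G')+\hom(G',\tau G).$$
It follows that $G'$ is isomorphic to $G$ or to $\tau G$.

Suppose that $G\not\cong\tau G$. Taking $G'=G$ gives $\Ext^1(G,G)=0$, and $\Ext^2(G,G)=\Hom(G,\tau G)^\vee=0$. So $G$ is exceptional. By Serre duality there are no extensions between $G$ and $\tau G$ either, and (a) holds.

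Suppose that $G\cong\tau G$. Then $\Ext^2(G,G)\ne0$, and taking $G'=G$ gives $\ext^1(G,G)\leq1$. The extension closure of $G$ in $\cP(\phi)$ is therefore a uniserial length category, with at most one indecomposable object of each length \cite{Ga73}. Since $\tau$ preserves this category and preserves lengths, (b) holds.
\end{proof}

\section{The general criterion}
In this section $\cE$ is an Enriques category with symmetric Euler form, and $\sigma$ is a generic $\tau$-fixed stability condition. By Remark \ref{2_generic}, such a $\sigma$ exists as soon as $\tau$ fixes some stability condition.

\subsection{Projections of Harder--Narasimhan factors}
For a stable object $G$, let $n_G(X)$ be the number of stable factors of $X$ which are isomorphic to a shift of $G$.

\begin{proposition}\label{4_formula}
Let $\cE=\langle\cA,\cB\rangle$, and let $E$ be the HN factor of largest phase of a non-zero object $A'\in\cA$. If $B\to E\to A$ is its projection triangle, then
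$$\dim\Hom^\bullet(B,B)=\sum_{G}\bigl(n_G(B)-n_{\tau G}(B)\bigr)^2,$$
where $G$ runs over the stable exceptional objects, up to shifts and $\tau$.
\end{proposition}

\begin{proof}
We first claim that $A$ has the same HN factors as $E\oplus B[1]$.

Let $\phi$ be the phase of $E$, and let $\cH^j$ denote cohomology with respect to the heart $\cP((\phi-1,\phi])$. The composite $B\to E\to A'$ is zero, and $E\to\cH^0(A')$ is injective. So $\cH^0(B)\to E$ is zero. Hence $\cH^j(A)\cong\cH^j(B[1])$ for $j\neq0$, and there is an exact sequence
$$0\to E\to\cH^0(A)\to\cH^0(B[1])\to0.$$
As $\phi$ is the largest phase in the heart, pulling back the HN filtration of the last term gives $A_\psi\cong(B[1])_\psi$ for $\psi\neq\phi$, together with an exact sequence
$$0\to E\to A_\phi\to(B[1])_\phi\to0.$$
Its class lies in $\Hom(B_{\phi-1},A'_\phi)$, a space of level one. This space is zero by Proposition \ref{3_index}(1) applied to $(B,A')$, and the claim follows.

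Next we apply Proposition \ref{3_index}(1) to $(B,A)$. In view of the claim, it gives
\begin{equation}\label{4_two}
c_1(B,B)=0,\qquad \ind(B,E)+\ind(B,B)=0.
\end{equation}
Proposition \ref{3_index}(2) for $(B,A')$, together with \eqref{2_adjunction}, gives
$$\ind(B,E)=-\dim\Hom^\bullet(B,E)=-\dim\Hom^\bullet(B,B).$$
For $0<\psi\leq1$ put $U_\psi:=\bigoplus_k B_{\psi+k}[-k]\in\cP(\psi)$. By \eqref{4_two} and Proposition \ref{3_diagonal},
$$\dim\Hom^\bullet(B,B)=\ind(B,B)=\sum_{0<\psi\leq1}\bigl(\hom(U_\psi,U_\psi)-\hom(U_\psi,\tau U_\psi)\bigr).$$

The equality $c_1(B,B)=0$ says that $\Ext^1(U_\psi,U_\psi)=0$ for every $\psi$, so Proposition \ref{3_rigid} applies. In case (b) the summand above is zero. In case (a) it equals $a^2+b^2-2ab$, with $a=n_G(B)$ and $b=n_{\tau G}(B)$.
\end{proof}

\begin{corollary}\label{4_closed}
If no $\sigma$-stable object is exceptional, then every admissible subcategory of $\cE$ contains the HN factors of all its objects.
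\end{corollary}

\begin{proof}
Take the subcategory as $\cA$ in Proposition \ref{4_formula}. The sum is empty, so $B=0$ and $E\in\cA$. The cone of $E\to A'$ then lies in $\cA$ and has fewer HN factors. We conclude by induction.
\end{proof}

\subsection{Indecomposability}
The next result includes Theorem \ref{1_general}.

\begin{theorem}\label{4_main}
The following are equivalent:
\begin{enumerate}
\item $\cE$ is indecomposable;
\item $\cE$ contains no exceptional object;
\item no $\sigma$-stable object is exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
An exceptional object generates an admissible subcategory equivalent to $\Db(\bc)$, which is not an Enriques category. So (1) implies (2), and clearly (2) implies (3).

Assume (3) and let $\cE=\langle\cA,\cB\rangle$. We claim that $\tau\cB\subset\cB$. By Corollary \ref{4_closed}, it suffices to show that $\tau F\in\cB$ when $F\in\cB$ is non-zero and semistable, say of phase $\phi$. Consider the projection triangle
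$$B\longrightarrow\tau F\longrightarrow A.$$
Since $[\tau F]=[F]\in\Num(\cB)$, we have $[A]=0$ and $[B]=[F]\neq0$. Suppose that $A\neq0$.

The HN factor of $A$ of smallest phase lies in $\cA$. By \eqref{2_adjunction} it receives a non-zero morphism from $\tau F$, so $\phi^-(A)\geq\phi$. In the same way, the HN factor of $B$ of largest phase maps non-trivially to $\tau F$, so $\phi^+(B)\leq\phi$. The triangle now gives $\phi^+(A)\leq\phi+1$.

By genericity, a non-zero HN factor of $A$ of phase $\phi$ or $\phi+1$ would have as its class a non-zero rational multiple of $[F]$. This is impossible, because the factor lies in $\cA$ and $\Num(\cA)\cap\Num(\cB)=0$. Hence all phases of $A$ lie in the open interval $(\phi,\phi+1)$. So $Z(A)\neq0$, which contradicts $[A]=0$ and proves the claim.

Serre duality now shows that $\Hom^\bullet(\cA,\cB)=0$. Thus $\cE=\cA\oplus\cB$, and both summands are preserved by $\tau$. Passing to equivariant categories gives a direct sum decomposition of $\cC$. As $\cC$ is connected, one of $\cA$ and $\cB$ is zero.
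\end{proof}

\begin{remark}
For Enriques categories in general, the symmetry of the Euler form cannot be dropped. Let $C$ and $C'$ be elliptic curves. The category $\Db(C\times[C'/\pm1])$ has a $\tau$-fixed stability condition, and it has no exceptional object because the abelian surface $C\times C'$ has no spherical object. Nevertheless it contains $\Db(C)$ as an admissible subcategory.
\end{remark}

\section{The applications}
Let $\cE$ be an Enriques category over a twisted K3 surface such that $\Pi$ fixes a stability condition $\sigma$. We keep the notation of Section \ref{2_K3} and put
$$M:=H^\Pi.$$
Since $\Pi$ acts on $H^{2,0}$ by $-1$, we have $M\subset N$. By Theorem \ref{2_facts}(3) and Remark \ref{2_generic}, we may assume that $\sigma$ lies in $\Stab^\dag$ and is generic for $M$.

The vector $\Omega$ of Theorem \ref{2_facts}(1) then lies in $M_\bc$. Hence $M$ has signature $(2,m-2)$, where $m$ is its rank, and the anti-invariant part of $N$ is negative definite. Note also that $Z(v+\Pi v)=2Z(v)$ for all $v\in N$.

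\subsection{Exceptional objects and roots}
We first determine which invariant roots are classes of stable exceptional objects.

\begin{proposition}\label{5_split}
A root $\delta\in M$ is the class of a $\sigma$-stable object of $\cC$ if and only if it is not split. In that case $\cE$ contains an exceptional object.
\end{proposition}

\begin{proof}
Suppose that $\delta=r+\Pi r$ for a root $r$, and that $G$ is stable of class $\delta$. Choose a semistable object $R$ of class $r$. Since $Z(R)=Z(G)/2$, after an even shift $R$ has the same phase as $G$. We have $\chi(G,R)=-\delta^2/2=1$, so there is a non-zero morphism $G\to R$ or $R\to G$. Then $G$ is a stable factor of $R$, which contradicts $|Z(R)|<|Z(G)|$.

Conversely, suppose that $\delta$ is not split. Choose a semistable object $G$ of class $\delta$, and let $v_1,\dots,v_n$ be the classes of its stable factors. As $\sigma$ is generic for $M$ and $\delta$ is primitive, we have $v_i+\Pi v_i=k_i\delta$ for positive integers $k_i$ with sum $2$. If $n>1$, then $k_1=1$ and
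$$4v_1^2=\delta^2+(v_1-\Pi v_1)^2<0.$$
Since $v_1^2\geq-2$, the class $v_1$ is a root and $\delta$ is split. This contradiction shows that $G$ is stable, and hence spherical.

The objects $G$ and $\Pi G$ are stable of the same phase, and $\chi(G,\Pi G)=2$. So they are isomorphic. As $H^2(\bz/2,\bc^\times)=0$, the simple object $G$ has an equivariant structure. The resulting object of $\cE$ is exceptional by \eqref{2_cover}.
\end{proof}

\subsection{The Euler form}
The next two propositions form a dichotomy, according to whether the Tate cohomology group $M/(1+\Pi)H$ vanishes.

\begin{proposition}\label{5_lattice}
If $M\neq(1+\Pi)H$, then $M$ contains a root which does not lie in $(1+\Pi)H$. In particular, this root is not split.
\end{proposition}

\begin{proof}
Since $H$ is unimodular and $M$ is primitive, the orthogonal projection $\frac12(1+\Pi)$ maps $H$ onto $M^\vee$. So $(1+\Pi)H=2M^\vee$. It follows that $M$ is $2$-elementary, and that $(1+\Pi)H$ consists of the vectors of $M$ which pair evenly with all of $M$.

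By assumption there are $x,y\in M$ with $\langle x,y\rangle$ odd. They span an even unimodular sublattice of rank two in $M\otimes\bz_2$. If $m=2$, then $M$ would be even, unimodular and positive definite of rank two, which is impossible. So $m\geq3$ and $M$ is indefinite.

An even unimodular $\bz_2$-lattice of rank two has quadratic form $2st$ or $2(s^2+st+t^2)$, and both forms represent $-2$ by a primitive vector. So there is $\delta_2\in M\otimes\bz_2$ of square $-2$ which has odd pairing with some vector. For an odd prime $p$, the lattice $M\otimes\bz_p$ is unimodular of rank at least three, so it also contains a vector $\delta_p$ of square $-2$.

By the Hasse--Minkowski theorem there is $\delta\in M_\bq$ with $\delta^2=-2$. By Witt's theorem there are isometries $g_p$ of $M\otimes\bq_p$ with $g_p\delta_p=\delta$, and we can take $\delta_p=\delta$ and $g_p=1$ for almost all $p$. Let $M'\subset M_\bq$ be the lattice with localizations $g_p(M\otimes\bz_p)$. It lies in the genus of $M$, it contains $\delta$, and $\delta\notin2M'^\vee$. An indefinite even $2$-elementary lattice is unique in its genus \cite[Theorem 3.6.2]{Ni80}. So $M'\cong M$, and the proposition follows.
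\end{proof}

\begin{proposition}\label{5_symmetric}
If $M=(1+\Pi)H$, then the Euler form of $\cE$ is symmetric.
\end{proposition}

\begin{proof}
Put $\Gamma=\bz/2$. The action on $\cC$ induces a $KU$-linear action on $\Ktop(\cC)$. Since $\cE=\cC^{h\Gamma}$, there is a natural map
$$\theta\colon K_0(\cE)\longrightarrow\pi_0\bigl(\Ktop(\cC)^{h\Gamma}\bigr),$$
whose composite with the map to $\pi_0\Ktop(\cC)=H$ sends $[F]$ to the class of $\Forg F$.

Consider the homotopy fixed point spectral sequence
$$H^p\bigl(\Gamma,\pi_q\Ktop(\cC)\bigr)\Longrightarrow\pi_{q-p}\bigl(\Ktop(\cC)^{h\Gamma}\bigr).$$
It converges completely, because its terms with $p>0$ are finite. By Theorem \ref{2_facts}(4), the terms contributing to $\pi_0$ are the groups $H^{2k}(\Gamma,H)$. For $k>0$ they equal $M/(1+\Pi)H=0$. Hence $\pi_0(\Ktop(\cC)^{h\Gamma})$ injects into $H$. Since $\Forg F\cong\Forg\,\tau F$, we get $\theta[F]=\theta[\tau F]$ for every $F\in\cE$.

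Now fix $E\in\cE$. The functor $\RHom(\Forg E,-)\colon\cC\to\Db(\bc)$ is equivariant for the trivial action on the target. It gives a commutative square
$$\xymatrix{
K_0(\cE)\ar[r]^-{\theta}\ar[d]&\pi_0\bigl(\Ktop(\cC)^{h\Gamma}\bigr)\ar[d]\\
R(\Gamma)\ar[r]&KU^0(B\Gamma),
}$$
where $R(\Gamma)$ is the representation ring. The left arrow sends $[F]$ to $\chi(E,F)\cdot1+\chi(E,\tau F)\cdot\mathrm{sgn}$. The bottom arrow is the completion map $\bz\oplus\bz\to\bz\oplus\bz_2$ of \cite{At61}, which is injective. So $[F]$ and $[\tau F]$ have the same image in $R(\Gamma)$. This means that $\chi(E,F)=\chi(E,\tau F)=\chi(F,E)$.
\end{proof}

\subsection{The conclusion}
We can now assemble the proof.

\begin{theorem}[Theorem \ref{1_main}]\label{5_main}
The following are equivalent:
\begin{enumerate}
\item $\cE$ is indecomposable;
\item $\cE$ contains no exceptional object;
\item every root in $M$ is split.
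\end{enumerate}
\end{theorem}

\begin{proof}
As in Theorem \ref{4_main}, (1) implies (2). By Proposition \ref{5_split}, (2) implies (3).

Assume (3). Then $M=(1+\Pi)H$ by Proposition \ref{5_lattice}, so the Euler form of $\cE$ is symmetric by Proposition \ref{5_symmetric}. By Proposition \ref{2_induce}, $\sigma$ induces a $\tau$-fixed stability condition $\sigma_\cE$ on $\cE$. It is generic, because $\Forg$ embeds $\Num(\cE)$ into $M$.

Suppose that $G\in\cE$ is exceptional and $\sigma_\cE$-stable. Then $\Forg G$ is spherical and $\sigma$-semistable. Its socle is an equivariant subobject, so it is the whole of $\Forg G$. A polystable object with only scalar endomorphisms is stable. Thus $\Forg G$ is a stable object whose class is a root in $M$, which contradicts (3) by Proposition \ref{5_split}. So there is no such $G$, and Theorem \ref{4_main} gives (1).
\end{proof}

\begin{corollary}
The Kuznetsov components of all smooth quartic double solids and Gushel--Mukai threefolds are indecomposable. So are the Enriques categories over Bridgeland--Enriques general K3 surfaces in \cite[Theorem 5.7]{Liu26b}.
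\end{corollary}

\begin{proof}
In each case the Euler form is symmetric and negative definite \cite{Ku09}, \cite[Propositions 5.1 and 5.8]{Liu26b}, so there is no exceptional object. By Theorem \ref{1_general}, it suffices to find a $\tau$-fixed stability condition.

For the categories over K3 surfaces, it is induced by the $\Pi$-fixed stability condition provided by \cite{PPZ} and \cite[Theorem 5.7]{Liu26b}. The Kuznetsov component of any Gushel--Mukai threefold is an Enriques category \cite{KP18,BP23}. By \cite{PR23}, it has a stability condition with central charge of real rank two which $\tau$ preserves up to the action of the universal cover of $\mathrm{GL}_2^+(\br)$. As $\tau$ is numerically trivial, it acts on this stability condition by an even shift. The shift is zero because $\tau^2\simeq\Id$.
\end{proof}

\subsection{Examples of higher rank}
Let $S$ be a K3 surface with a non-symplectic involution $\iota$ which has a fixed point. Let $D$ be a divisor class with $\iota^*D=-D$, and put
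$$\Pi:=\mathcal O_S(D)\otimes\iota^*(-).$$
A trivialization of $\mathcal O_S(D)\otimes\iota^*\mathcal O_S(D)$ is invariant under $\iota$, as one checks at a fixed point. So $\Pi$ generates a $\bz/2$-action. The equivariant category $\cE_D$ is a twisted derived category of the stack $[S/\iota]$, whose canonical bundle is given by the sign character. Hence $\cE_D$ is an Enriques category over $S$.

For an invariant ample class $\omega$ with $\omega^2>2$, the geometric stability condition with $\Omega=\exp(D/2+i\omega)$ is fixed by $\Pi$. So Theorem \ref{1_main} applies. A direct computation shows that a Mukai vector $(n,c,s)$ is invariant if and only if $c-\iota^*c=nD$.

\begin{example}\label{5_quadric}
Let $S$ have Picard lattice $U(2)\oplus\langle-4\rangle$, with basis $e,f,D$. The classes $e$ and $f$ define a double cover $S\to\bp^1\times\bp^1$, and we take $\iota$ to be its covering involution. Then $M$ consists of the vectors $(2a,\,aD+k_1e+k_2f,\,s)$, whose square is $4k_1k_2-4a(a+s)$. There are no invariant roots, so $\cE_D$ is indecomposable. Its numerical Grothendieck group has rank four.
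\end{example}

\begin{example}\label{5_plane}
Let $S$ have Picard lattice $\langle2\rangle\oplus\langle-2d\rangle$ with basis $h,D$, where $d=3$ or $d=7$. The class $h$ defines a double cover of $\bp^2$ branched along a smooth sextic, with covering involution $\iota$. Then $M$ consists of the vectors $(2a,\,aD+kh,\,s)$, whose square is $2(k^2-da^2-2as)$. In both cases $M\cong\langle2\rangle^{\oplus2}\oplus\langle-2\rangle$.

Reducing the equation $k^2-da^2-2as=-1$ modulo $4$ shows that a root in $M$ has $a$ and $s$ odd and $k$ even. So any two roots in $M$ are congruent modulo $2M$.

Let $d=3$. For $r_0=(1,0,1)$, the class $r_0+\Pi r_0=(2,D,-1)$ is a root, and $(r_0-\Pi r_0)^2=-6$. Any root in $M$ can be written as $\delta=r_0+\Pi r_0+2u$ with $u\in M$. Then $r=r_0+u$ satisfies $r+\Pi r=\delta$ and $4r^2=-2-6$. So every invariant root is split, and $\cE_D$ is indecomposable.

Let $d=7$. Then $(2,D,-3)$ is a root in $M$. If it were equal to $r+\Pi r$ for a root $r$, then $(r-\Pi r)^2=-6$. But the anti-invariant part of $N$ is spanned by $(0,D,-7)$, whose square is $-14$. So $\cE_D$ is decomposable.
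\end{example}

\begin{corollary}[Corollary \ref{1_jump}]\label{5_jump}
The indecomposable category of Example \ref{5_plane} with $d=3$ is a fibre of a smooth proper family of Enriques categories, over a smooth connected curve, whose very general fibre contains an exceptional object.
\end{corollary}

\begin{proof}
Write $\cE_D=\Db([S/\iota],\beta)$. The class $\beta$ becomes trivial on the \'etale double cover $S\to[S/\iota]$. So it is $2$-torsion, and it lifts to $H^2([S/\iota],\mu_2)$.

Move the branch sextic in a pencil which contains a very general sextic. By proper base change, the lifted class extends to the family of quotient stacks over an \'etale neighbourhood of the initial point. We obtain a smooth proper family of Enriques categories $\cE_t=\Db([S_t/\iota_t],\beta_t)$ over twisted K3 surfaces $(S_t,\alpha_t)$. The invariant lattices $M_t$ form a local system, so each of them has rank three and contains a root.

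For very general $t$ the surface $S_t$ has Picard number one, so $N_t=M_t$. Then $\Pi_t$ acts trivially on $N_t$ and permutes the skyscraper sheaves, so it fixes the geometric stability conditions. Moreover $r+\Pi_tr=2r$ for every $r\in N_t$, so no root is split. By Theorem \ref{1_main}, the category $\cE_t$ contains an exceptional object.
\end{proof}

\end{document}
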